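\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\let\mod=\undefined
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\BK}{{\mathbb K}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CV}{{\mathcal V}}
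\newcommand{\CW}{{\mathcal W}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{The classification of codimension two singularities of orbit closures in module varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in characteristic zero, all types of singularities that an orbit closure in a module variety can have along an orbit of codimension two. They are the types of the reduced surfaces whose normalization has rational singularities and whose seminormalization is Du Bois. This description fails in characteristics $2$, $3$ and $5$.
\end{abstract}

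\section{Introduction and the main results}

We work over an algebraically closed field $k$. Varieties are reduced but may be reducible, and a surface is a variety of pure dimension two. For a finitely generated associative $k$-algebra $A$, let $\mod_A(d)$ be the affine variety of $A$-module structures on $k^d$. Once generators of $A$ are chosen, its points are tuples of matrices. The isomorphism class of a module $M$ is an orbit $\CO_M$ of $\GL(d)$, of dimension $d^2-[M,M]$, where $[U,V]=\dim_k\Hom_A(U,V)$.

Two pointed varieties are smoothly equivalent if a third pointed variety maps smoothly to both of them \cite{Hes}. The class $\Sing(\CX,x)$ of $(\CX,x)$ is its type of singularity. For $N\in\ov{\CO}_M$ we put $\Sing(M,N)=\Sing(\ov{\CO}_M,N)$. We say that a type \emph{occurs in codimension $c$} if it equals $\Sing(M,N)$ for some modules, over some algebra, with $\dim\CO_M-\dim\CO_N=c$.

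Zwara proved that only the regular type occurs in codimension one \cite{Z1}, and that the same is true in codimension two for Dynkin quivers \cite{Z2}. For the Kronecker quiver, Bender and Bongartz \cite{BB} found two series in codimension two: the Kleinian singularities $\mathbb A_r$ and the cones $\CC_r$ over rational normal curves. The main theorem of \cite{Z3} says that over any algebra a codimension two degeneration gives a cone $\CC_r$, provided
$$
N=U\oplus V,\qquad [U,M]=[U,N],\qquad [M,V]=[N,V].
$$
It was used in \cite{Z4} to show that extended Dynkin quivers give nothing outside the two series.

Here we drop all assumptions on $M$ and $N$ and find the complete list of types. Let $(S,x)$ be a pointed surface with normalization $S'\to S$. Let $\Sigma\subset S$ be the union of the curves along which $S$ is singular, and let $\Sigma'\subset S'$ be the union of the curves lying over $\Sigma$. For a curve $C$ finite over $S$, we denote by $\ov C$ its normalization, and by $\fr(C)$ the Jacobson radical of the semilocal ring of $C$ at the points over $x$. Both $\fr(\Sigma')$ and $\fr(\ov\Sigma)$ are contained in $\fr(\ov{\Sigma'})$.

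\begin{thm}\label{main}
Assume that $\operatorname{char}k=0$. Every type occurring in codimension two is the type of a pointed surface. For a pointed surface $(S,x)$, the type $\Sing(S,x)$ occurs in codimension two if and only if both of the following conditions hold:
\begin{enumerate}
\item[\rm(R)] $S'$ has rational singularities at the points over $x$;
\item[\rm(G)] $\fr(\ov{\Sigma'})=\fr(\Sigma')+\fr(\ov\Sigma)$.
\end{enumerate}
In the presence of {\rm(R)}, condition {\rm(G)} means that the seminormalization of $S$ is Du Bois at the point over $x$.
\end{thm}

Thus an orbit closure can fail to be normal, unibranch or Cohen--Macaulay along an orbit of codimension two. Condition (G) is the exact restriction on the way it is glued from its normalization. For cones the answer takes the following form.

\begin{cor}\label{cones}
Assume that $\operatorname{char}k=0$, and let $C\subset\BP^r$ be a reduced projective curve with seminormalization $C^+$. The vertex of the affine cone over $C$ occurs in codimension two if and only if all irreducible components of $C$ are rational and $H^1(C^+,\CO(1))=0$.
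\end{cor}

We do not obtain a classification in positive characteristic. The next theorem gives a large class of types that occur over every field and in every codimension. It also shows that the assumption on $k$ in Theorem~\ref{main} cannot be removed.

\begin{thm}\label{main2}
\begin{enumerate}
\item[\rm(1)] Let $S$ be an irreducible variety of dimension $c\geq1$ with a birational morphism to a smooth variety. Then $\Sing(S,x)$ occurs in codimension $c$ for every $x\in S$.
\item[\rm(2)] If $\operatorname{char}k\in\{2,3,5\}$, then the rational double point $z^2=x^3+y^5$ does not occur in codimension two.
\end{enumerate}
\end{thm}

Both directions of Theorem~\ref{main} go through the diagonal of $S\times S$. Section~\ref{slices} contains preliminaries. In Section~\ref{cycles} a degeneration yields rational equivalences involving the diagonal, and in Section~\ref{forms} we deduce (R) and (G) from them. This is a local version of the arguments of Mumford \cite{Mum} and Bloch--Srinivas \cite{BS}, with singular curves treated in the manner of Levine--Weibel \cite{LW}. In Sections~\ref{determ} and \ref{constr} we construct modules from a determinantal presentation of the diagonal, and in Section~\ref{ktheory} we derive such a presentation from (R) and (G). The theorems are proved in Sections~\ref{proof1} and \ref{proof2}, and Section~\ref{examples} contains examples. We refer to \cite{TT} and \cite{Wei} for algebraic $K$-theory.

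\section{Slices and matrix problems}\label{slices}

Let a connected algebraic group $G$ act on an affine space $\CV$. Let $\CX$ be the closure of an orbit $\CO$, and let $y\in\CX$ have smooth stabilizer $G_y$. Choose an affine subspace $\CW\ni y$ complementary to the tangent space of $Gy$, and a smooth subvariety $G_1\ni1$ of $G$ complementary to $G_y$. The map $G_1\times\CW\to\CV$ is \'etale at $(1,y)$, and hence so is its base change
\begin{equation}\label{etale}
G_1\times(\CX\cap\CW)\to\CX .
\end{equation}
We call the scheme $\CX\cap\CW$ a \emph{slice}. Near $y$ it is reduced and of pure dimension $\dim\CX-\dim Gy$, and its type at $y$ is $\Sing(\CX,y)$.

Two smoothly equivalent pointed varieties of the same dimension have a common \'etale neighbourhood: one cuts the third variety by hypersurfaces transversal to both fibres. By Artin approximation, a common \'etale neighbourhood also exists whenever the completed local rings are isomorphic. An \emph{arc} is a point with values in $k[[\pi]]$.

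\begin{lem}\label{recognize}
Let $(S,x)$ have pure dimension $c$, and let $f:S\to\CX$ be a morphism with $f(x)=y$. Assume that $G_y$ is connected and that
\begin{enumerate}
\item[\rm(1)] $\dim\CX-\dim Gy\leq c$;
\item[\rm(2)] the scheme $f^{-1}(\ov{Gy})$ is the reduced point $x$;
\item[\rm(3)] every arc in $\CX$ centred at $y$ with generic point in $\CO$ is conjugate under $G(k[[\pi]])$ to $f\circ q$, for an arc $q$ centred at $x$.
\end{enumerate}
Then equality holds in {\rm(1)}, and $\Sing(\CX,y)=\Sing(S,x)$.
\end{lem}

\begin{proof}
By \eqref{etale}, $f$ induces a map from the completion of $S$ to the completion of the slice. It is a closed immersion by (2). By (1), the dimensions agree and the image is a union of irreducible components.

The components of the completed slice correspond to the formal branches of $\CX$ at $y$, that is, to the points over $y$ in the normalization of $\CX$. The connected group $G_y$ fixes each of these points. An arc with generic point in $\CO$ lifts uniquely to the normalization. Hence two such arcs centred at $y$ lie on the same branch if they are conjugate. Every branch contains such an arc, so by (3) no component is missed.
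\end{proof}

It is convenient to construct degenerations as matrix problems with additive transformations. Let $V$ be a finite dimensional space. Let $\CV$ consist of the pairs $(X,m)$, where $X=(X_1,\ldots,X_t)\in\End(V)^t$ and $m\in\Hom(V,V^{n'})$, and put $X_0=1$. Let $Y_0,\ldots,Y_t:V^n\to V^{n'}$ be block matrices whose blocks are fixed linear combinations of $X_0,\ldots,X_t$. The group $G=\GL(V)\ltimes\Hom(V,V^n)$ acts on $\CV$ by conjugation and by
$$
w\cdot(X,m)=\Bigl(X,\;m+\sum_bY_b\,w\,X_b\Bigr).
$$

\begin{lem}\label{matrix}
The stabilizers of this action are smooth. If $y$ belongs to an orbit closure $\CX$, then $\Sing(\CX,y)$ occurs in codimension $\dim\CX-\dim Gy$.
\end{lem}

\begin{proof}
The equations saying that $(g,w)$ fixes a given point are linear in $(g,wg)$. This proves the first claim.

Consider representations of a quiver on the three spaces $V$, $E=V^n\oplus V$ and $E'=(V^n)^{t+1}\oplus V$. The arrows of the first kind carry the inclusions of the copies of $V$ into the first summands of $E$ and $E'$, and the projections onto the last summands. The arrows of the second kind carry the maps $X_i$, the maps
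$$
\begin{pmatrix}\mathrm{pr}_b&\theta_b\\0&X_b\end{pmatrix}:E'\to E\qquad(0\leq b\leq t),
$$
and the components of $(Y_0,\ldots,Y_t,m'):E'\to V^{n'}$. These representations form an affine space $\CV'$ with coordinates $(X,\theta,m')$.

In $H=\GL(V)\times\GL(E)\times\GL(E')$, the stabilizer $G'$ of the arrows of the first kind is smooth. It is generated by $\GL(V)$ and the unipotent elements with corners $w:V\to V^n$ and $(w'_b):V\to(V^n)^{t+1}$. The latter act on $\CV'$ by
$$
\theta_b\mapsto\theta_b+wX_b-w'_b,\qquad m'\mapsto m'-\sum Y_bw'_b .
$$
Hence the $G'$-orbits are the inverse images of the $G$-orbits under the trivial bundle $\CV'\to\CV$, $(X,\theta,m')\mapsto(X,\sum Y_b\theta_b-m')$. The associated bundle $H\times^{G'}\CV'$ is a locally closed subvariety of the representation space. Finally, passing from representations to modules over the path algebra preserves codimensions and types \cite{Bon}.
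\end{proof}

The lemma remains true if $V=k\oplus\bigoplus V_j$, all matrices are confined to prescribed blocks, and $\GL(V)$ is replaced by $\prod\GL(V_j)$. Indeed, the scalars act trivially, and adding the projections onto the summands to the list $X$ replaces each orbit closure by an associated bundle over $\GL(V)/(k^*\times\prod\GL(V_j))$.

\section{Degenerations and cycles}\label{cycles}

In this section and the next, $(S,x)$ is a pointed surface which is \'etale over a slice of $\ov\CO_M$ at $N$. The characteristic is arbitrary. Put $n=[M,M]+1$, so that $[N,N]=n+1$. Let $(R,\fm)$ be the local ring of $S$ at $x$, and let $P$ be the local ring of $S\times S$ at $(x,x)$. We denote by $X$ the tautological $R$-valued point of $\mod_A(d)$.

For two points $X'$, $X''$ of $\mod_A(d)$ with values in a commutative ring $T$, let $\CF(X',X'')$ be the quotient of the module of $d\times d$ matrices over $T$ by the span of all matrices $X'_iY-YX''_i$. This module is covariant in $X'$, contravariant in $X''$, and compatible with base change. The trace form identifies its dual with $\Hom_{A\otimes T}(X',X'')$.

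\begin{lem}\label{diagonal}
There is an exact sequence of $P$-modules
$$
P^n\to\CF(X\otimes1,1\otimes X)\to R\to0 .
$$
\end{lem}

\begin{proof}
Choose constant matrices $e_0,\ldots,e_n$ dual, under the trace form, to a basis of $\End_A(N)$ starting with $1$. They generate the middle term, by Nakayama's lemma. Its quotient by $e_1,\ldots,e_n$ is therefore a module $P/J$, and the trace maps this quotient onto $R$.

The quotient map gives a homomorphism $g:X\otimes1\to1\otimes X$ over $P/J$. It lies in the affine space defined by $\Tr(e_ig)=\delta_{i0}$, and it equals $1$ at the closed point. The invertible part of this affine space can serve as $G_1$ in \eqref{etale}. The points $(g,X\otimes1)$ and $(1,1\otimes X)$ have the same image under the map $G_1\times S\to\ov\CO_M$, which is unramified at $(1,x)$. So the two maps $R\to P/J$ coincide, and $P/J=R$.
\end{proof}

Let $O$ be the local ring of a prime divisor lying over $x$ on some resolution of $S$, and let $\pi$ be a uniformizer. Let $T$ be the localization of $R\otimes O$ at $(\fm,\pi)$. The scheme $Y=\Spec T$ has dimension three, and we write $s:Y\to S$ for the projection. Its open subscheme $Y_\pi$ has two distinguished closed points: the generic point $\delta$ of the graph of $\Spec O\to S$, and the unique point $\xi$ over $x$. If $C\subseteq\Spec R$ is closed and irreducible, then $s^{-1}(C)\cap Y_\pi$ is irreducible and contains $\xi$.

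The generic points of $S$ map to $\CO_M$. By the Noether--Deuring theorem, there is a non-zero-divisor $h\in\fm$ such that $R_h$ is regular and $X\simeq M$ over $R_h$. Choose homomorphisms $X\to M\otimes R$ and $M\otimes R\to X$ which are invertible over $R_h$. They induce maps from $\CF(X,M)$ to $\CF(M,M)\otimes R=R^{n-1}$ and from $\CF(M,X\otimes_RO)$ to $O^{n-1}$. Let $\CF_1$ and $\CF_2$ be the images.

Using both homomorphisms and Lemma~\ref{diagonal}, we get a map $\phi:T^n\to T^{n-1}$ with image in $\CF_1T\cap\CF_2T$, and
\begin{equation}\label{two}
\CF_1T/\im\phi\simeq k(\delta)\ \text{ on }Y_\pi,\qquad
\CF_2T/\im\phi\simeq k(\delta)\ \text{ on }Y_h .
\end{equation}
Here $Y_h=s^{-1}(\Spec R_h)$. Indeed, on these open sets the middle term in Lemma~\ref{diagonal} maps onto $\CF_1T$ and $\CF_2T$ respectively, and both maps are isomorphisms at $\delta$.

Looking at $\xi$, we see that $\CF_1$ is generated by $n$ elements. Choose an exact sequence
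$$
0\to\Omega\to R^n\to\CF_1\to0
$$
and lift $\phi$ to an $n\times n$ matrix $\Phi$ over $T$. We may assume that \emph{$\Phi$ is invertible at $\xi$}. This is automatic if $\CF_1$ needs $n$ generators. Otherwise $\CF_1$ is free, $R^n=\CF_1\oplus R$, and we take a general constant vector as the last row of $\Phi$. Replacing $h$ by a multiple, we also assume that $\Omega_h\simeq R_h$.

\begin{lem}\label{cycle1}
There are prime divisors $H_i\subset Y$, which meet $Y_h$ and do not contain $\xi$, and functions $g_i\in k(H_i)^*$ such that $\sum\dv(g_i)=\delta$ on $Y_h$.
\end{lem}

\begin{proof}
Choose a multiple $f\in T$ of $\pi\det\Phi$ such that $f(\xi)\neq0$ and $\Phi$ has the same class as $\det\Phi$ in $K_1(T_f)$. Put $H=V(f)\cap Y_h$, and consider the boundary map $\partial:K_1(Y_h\setminus H)\to G_0(H)$. Then $[\coker\Phi]=\partial(\det\Phi)$.

By \eqref{two}, on $Y_h$ the module $\coker\Phi$ has a filtration with three factors: the image of $\Omega$, the module $k(\delta)$, and $(O^{n-1}/\CF_2)\otimes_OT$. The last factor has class $\partial(\pi^m)$, where $m$ is the length of $O^{n-1}/\CF_2$. The first is a cyclic submodule of a torsion module of projective dimension one. It is therefore the structure sheaf of an effective divisor on the regular scheme $Y_h$. Comparing lengths in codimension one, we find that this divisor is $\dv(\pi^{-m}\det\Phi)$. Hence $[k(\delta)]=0$ in $G_0(H)$.

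The scheme $H$ has dimension one. If $H_i$ are its components, the claim follows from the localization sequence $\bigoplus k(H_i)^*\to Z_0(H)\to G_0(H)$.
\end{proof}

The second relation holds only on $Y_\pi$, but it respects the singular curves of $S$. Its proof follows Gaeta's linkage of determinantal ideals.

\begin{lem}\label{cycle2}
There are elements $a_0=1$ and $a_i,b_i\in T_\pi$, $1\leq i\leq n$, such that $a_i(\xi)\neq0$, the subschemes $V(a_i,b_i)$ and $V(a_i,a_{i-1})$ of $Y_\pi$ are finite and lie over the smooth locus of $S$, and
$$
\sum_{i=1}^n\bigl([V(a_i,b_i)]-[V(a_i,a_{i-1})]\bigr)=\delta+\varepsilon,
$$
where the points of the zero cycle $\varepsilon$ lie over curves of $S$. If $R$ is factorial, one can achieve $\varepsilon=0$.
\end{lem}

\begin{proof}
Choose $j\in\Omega$ which generates $\Omega$ at the generic points of $S$, and at those generic points of singular curves where $\CF_1$ is free. If $R$ is factorial, the reflexive module $\Omega$ is free, and we take a generator. Let $\Theta$ be the $n\times(n+1)$ matrix $(\Phi\,|\,j)$. Its cokernel at $\delta$ is $k(\delta)$.

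Suppose that $\Theta$ is not surjective at a point $z\neq\delta$ of $Y_\pi$. Then $\det\Phi(z)=0$, so $z\neq\xi$. Moreover $\CF_1$ is free at $s(z)$, since otherwise it would need $n$ generators there and $\Phi$ would be invertible at $z$, by \eqref{two}. Again by \eqref{two}, $j$ does not generate $\Omega$ at $s(z)$, and $\Theta(z)$ has rank $n-1$. Thus $s(z)$ is the generic point of one of finitely many curves, along none of which $S$ is singular. Since $\det\Phi(\xi)\neq0$, there are finitely many such points $z$. So the cycle of $\coker\Theta$ has the form $\delta+\varepsilon$, with $\varepsilon=0$ in the factorial case.

Let $\Theta_i$ be the upper left $i\times(i+1)$ block of $\Theta$. Let $a_i$ and $b_i$ be its minors obtained by deleting the column $i+1$ and the column $i$, respectively. The group $\GL(n+1)$ acts transitively on the matrices of rank $n$. By Kleiman's theorem \cite{Kle}, all assertions except the formula hold after a general constant column transformation.

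We now work in a regular local ring $T_z$ of dimension two in which $a_i$ is not a unit. Let $W$ be the cokernel of the first $i$ columns of $\Theta_i$. Let $u,e\in W$ be the classes of the last column and of the last basis vector. Then
$$
W/(u)=\coker\Theta_i,\qquad W/(e)=\coker\Theta_{i-1},\qquad a_{i-1}u=b_ie,
$$
the last equality being Cramer's rule. Each of $u$ and $e$ generates $W$ at the generic points of $V(a_i)$, and so spans a copy of $T_z/(a_i)$. Computing the length of $W/(b_ie)$ in two ways gives
$$
\ell(\coker\Theta_i)+\ell(T_z/(a_i,a_{i-1}))=\ell(\coker\Theta_{i-1})+\ell(T_z/(a_i,b_i)).
$$
The formula follows by summing over $i$.
\end{proof}

\section{Cycles and differential forms}\label{forms}

We keep the notation of Section~\ref{cycles}. All differential forms are taken over $k$. The function fields of divisors and of curves in $Y$ have transcendence degree $3$ and $2$, respectively.

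Let $H_i$ be finitely many prime divisors of $Y$, and let $\Xi_i$ be rational $3$-forms with at most simple poles on their normalizations $\ov H_i$. For an irreducible curve $Z\subset Y$, let $\rho_Z$ be the sum of the traces to $k(Z)$ of the residues of the $\Xi_i$ along all prime divisors of the $\ov H_i$ lying over $Z$. We use the following form of the residue theorem.
\begin{quote}
$(*)$\quad If $\rho_Z=0$ for all $Z\neq\ov{\{\delta\}}$, then the remaining form $\rho_\delta$ belongs to $\Omega^2_O$.
\end{quote}
It holds because the differential of the residual complex of $Y$ has square zero, and the trace maps of $\ov H_i\to Y$ and of the closed immersion $\Spec O\to Y$ are morphisms of complexes, the latter being injective \cite[VI.4, VII.2]{Har}. Recall also that the trace of a $2$-form pulled back from $k(Z)$ is that form multiplied by the degree of the extension.

If $\xi\notin H_i$, then $H_i$ meets $s^{-1}(x)$ only in the closed point. In that case no prime divisor of $\ov H_i$ is mapped to $x$.

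\begin{prop}\label{necR}
Condition {\rm(R)} holds.
\end{prop}

\begin{proof}
Let $\omega$ be a $2$-form on the normalization of $\Spec R$ which is regular away from the closed points. By duality \cite[\S2]{Li2}, it suffices to prove that $\omega\in\Omega^2_O$ for every choice of $O$.

Take $H_i$ and $g_i$ from Lemma~\ref{cycle1}. The scheme $\ov H_i$ maps to $S'$, and $s^*\omega$ is regular along all its prime divisors $Z'$. The residue of $\Xi_i=d\log g_i\wedge s^*\omega$ along $Z'$ is $\operatorname{ord}_{Z'}(g_i)\,s^*\omega|_{Z'}$. It vanishes if $Z'$ does not meet $Y_h$, because then $s(Z')$ is contained in a curve. By Lemma~\ref{cycle1}, $\rho_\delta=\omega$ and all other $\rho_Z$ vanish. Now apply $(*)$.
\end{proof}

\begin{lem}\label{logpole}
Assume that $\operatorname{char}k=0$. Let $\omega$ be a section of $\omega_{S'}(\Sigma')$ near the points over $x$, and suppose that its residue $\zeta$ along $\Sigma'$ has trace zero on $\Sigma$. Then $\pi\omega\in\Omega^2_O$.
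\end{lem}

\begin{proof}
Take $a_i$ and $b_i$ from Lemma~\ref{cycle2}, and put $g_i=b_i/a_{i-1}$. On the closure of each component $H$ of $V(a_i)$, of multiplicity $m_H$, consider the form
$$
m_H\,\pi\;d\log g_i\wedge s^*\omega .
$$
Both $d\log g_i$ and $s^*\omega$ are logarithmic along every prime divisor of the normalization. Hence this form has at most simple poles, and it has none where $\pi$ vanishes. It remains to compute $\rho_z$ for the closed points $z$ of $Y_\pi$ other than $\xi$.

If $S$ is smooth at $s(z)$, then $\rho_z$ is $\pi s^*\omega|_z$ multiplied by the coefficient of $z$ in $\delta+\varepsilon$. This is $\pi\omega$ for $z=\delta$. It is zero otherwise, since the points of $\varepsilon$ lie over curves.

Let $s(z)$ be a generic point of $\Sigma$, and let $a_i(z)=0$. Then $g_i$ is a unit at $z$. Let $z'$ run through the points of $Y_\pi\times_SS'$ over $z$, and let $l_{z'}$ be the intersection number at $z'$ of $V(a_i)$ with the inverse image of $\Sigma'$. The components of $V(a_i)$ contribute
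$$
\pm\,\pi\,d\log g_i(z)\wedge\sum_{z'}l_{z'}\Tr_{k(z')/k(z)}(\zeta|_{z'})
$$
to $\rho_z$. The map $\Sigma'\to\Sigma$ is \'etale over $s(z)$. Hence every $l_{z'}$ equals the order at $z$ of the restriction of $a_i$ to $s^{-1}(\Sigma)$, and the sum of the traces is the pullback of $\Tr\zeta=0$. Thus $\rho_z=0$, and $(*)$ applies.
\end{proof}

\begin{prop}\label{necG}
If $\operatorname{char}k=0$, then condition {\rm(G)} holds.
\end{prop}

\begin{proof}
Let $\lambda$ be a linear form on $\fr(\ov{\Sigma'})$ which vanishes on $\fr(\Sigma')+\fr(\ov\Sigma)$. It kills a power of the radical. So there is a rational $1$-form $\zeta$ on $\ov{\Sigma'}$, with zero residue at each point $p$ over $x$, such that
$$
\lambda(\varphi)=\sum_p\res_p(\varphi\zeta).
$$
The trace of $\zeta$ on $\ov\Sigma$ has zero residues and annihilates $\fr(\ov\Sigma)$, so it is regular. After subtracting from $\zeta$ the pullback of this trace, divided on each component by the degree, we may assume that $\Tr\zeta=0$.

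Modulo $\fr(\Sigma')$, every function on $\Sigma'$ is constant to arbitrarily high order at each point over $x$. Hence $\sum_p\res_p(\varphi\zeta)=0$ for all such functions $\varphi$, which says that $\zeta$ is a section of the dualizing sheaf $\omega_{\Sigma'}$. As $S'$ is Cohen--Macaulay, the residue map $\omega_{S'}(\Sigma')\to\omega_{\Sigma'}$ is surjective. So $\zeta$ is the residue of some $\omega$.

Take a resolution on which the strict transform of $\Sigma'$ is smooth and has normal crossings with the exceptional divisor. By Lemma~\ref{logpole}, $\omega$ has only simple poles on this resolution. Therefore $\zeta$ has only simple poles, and $\lambda=0$.
\end{proof}

The same method applies to $1$-forms when $\varepsilon=0$.

\begin{lem}\label{oneforms}
Assume that $R$ is factorial. Let $\alpha$ be a $1$-form regular on $\Spec R\setminus\{x\}$, and let $\vartheta\in O\,d\pi+\pi\Omega^1_O$. Then $\alpha\wedge\vartheta\in\Omega^2_O$.
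\end{lem}

\begin{proof}
In the notation of the proof of Lemma~\ref{logpole}, use the forms $m_H\,d\log g_i\wedge s^*\alpha\wedge\vartheta$, where $\vartheta$ is pulled back from $\Spec O$. They have no poles where $\pi$ vanishes, as $\vartheta$ is $\pi$ times a logarithmic form. Since $\Sigma$ is empty and $\varepsilon=0$, we get $\rho_\delta=\alpha\wedge\vartheta$ and $\rho_Z=0$ otherwise.
\end{proof}

\section{Determinantal diagonals}\label{determ}

In this section $(S,x)$ is a pointed variety of pure dimension $c\geq1$, and $R$ and $P$ are the local rings of $S$ at $x$ and of $S\times S$ at $(x,x)$. For a non-zero-divisor $h$ in the maximal ideal of $R$, put
$$
h_1=h\otimes1,\qquad h_2=1\otimes h,\qquad U_h=\Spec P\setminus V(h_1,h_2).
$$
The diagonal $\Delta\subset U_h$ is the affine scheme $\Spec R_h$. We say that $(S,x)$ has a \emph{determinantal diagonal} if, for some $h$ and $n$, the cokernel of some map $P^{n+c-1}\to P^n$ is isomorphic to $\CO_\Delta$ on $U_h$. Here $h$ may always be replaced by a multiple.

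\begin{lem}\label{ip}
Let $C$ be a finitely generated $P$-module isomorphic to $\CO_\Delta$ on $U_h$. After replacing $h$ by a power, there are $P$-linear maps $i:R\to C$ and $p:C\to R$ with $pi=h$ and $ip=h_1=h_2$.
\end{lem}

\begin{proof}
Restriction to $U_h$, multiplied by a power of $h$, gives a map $p:C\to R$. For large $m$, its kernel is killed by $h_1^m$ and $h_2^m$, and $p(u_0)=h^m$ for some $u_0$. The ideal of the diagonal maps $C$ into $\Ker p$. Hence $i(1)=h_1^mu_0$ defines a $P$-linear map, and $h_1^{2m}=h_1^mh_2^m=h_2^{2m}$ on $C$. For $u\in C$, the element $h_1^mu-(p(u)\otimes1)u_0$ lies in $\Ker p$, so $ip(u)=h_1^{2m}u$. Replace $h$ by $h^{2m}$.
\end{proof}

The last step of the next proof is modelled on Smoke's reduction of perfect modules to cyclic ones \cite{Smo}.

\begin{lem}\label{folding}
If $c=2$, $R_h$ is regular and $[\CO_\Delta]=0$ in $K_0(U_h)$, then $(S,x)$ has a determinantal diagonal.
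\end{lem}

\begin{proof}
Call a bounded complex $F$ of finitely generated free $P$-modules a model if it is quasi-isomorphic to $\CO_\Delta$ on $U_h$. We use homological degrees. A perfect complex on $U_h$ extends to $\Spec P$ if its class in $K_0$ does \cite[5.2.2]{TT}, so a model exists. We may assume that $\Omega^2_{R_h}$ is free. Then $F^\vee[2]$ is a model whenever $F$ is.

Suppose that the lowest term $F_j$ of a model has $j<0$. The inclusion $F_j[j]\to F$ is zero in the derived category of $U_h$, because $\Delta$ is affine. So it comes from local cohomology along $V(h_1,h_2)$. This means that it extends to a chain map $\mathrm{Kos}(h_1^m,h_2^m)\otimes F_j[j]\to F$ for some $m$, where $\mathrm{Kos}$ denotes the Koszul complex. The cone is a model in which $F_j$ cancels, and the remaining new terms lie in degrees $j+2$ and $j+3$. In this way we get a model in degrees $\geq0$. Dualizing it and repeating the procedure, we get a model $F_2\to F_1\xrightarrow{d}F_0$.

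Apply Lemma~\ref{ip} to $\coker d$. For a general basis $u_0,\ldots,u_l$ of $F_0$, the elements $r_j=p(u_j)$ are non-zero-divisors. The vectors
$$
(hr_j\otimes1)\,u_{j-1}-(1\otimes hr_{j-1})\,u_j\qquad(1\leq j\leq l)
$$
lie in $\im d$, since both terms have class $i(r_{j-1}r_j)$. They define a map $\Psi=d\Psi':P^l\to F_0$. Let $\psi:F_0\to P$ be the row of signed maximal minors of $\Psi$, and replace $h$ by $hr_0\cdots r_l$. At each point of $U_h$, one of the two diagonals of $\Psi$ consists of units. So $\psi$ identifies $\coker\Psi$ with $\CO$ on $U_h$, and
$$
F_2\oplus P^l\to F_1\xrightarrow{\psi d}P
$$
is a model. Its ranks are $n$, $n+1$, $1$ for some $n$, and its dual gives the required presentation.
\end{proof}

\section{Construction of degenerations}\label{constr}

In this section $(S,x)$ has pure dimension $c$ and a determinantal diagonal, and the characteristic is arbitrary. We shall prove that $\Sing(S,x)$ occurs in codimension $c$.

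We may assume that $S$ is affine and that all its components pass through $x$. We now write $R$ for its coordinate ring, $\fm$ for the ideal of $x$, and $P=R\otimes R$. Replacing $h$ by a multiple, we assume that $h\in\fm^2$, that $R_h$ is smooth, and that $h$ lies in the Jacobian ideal of \cite{Elk}. Newton's lemma \cite[Lemme~1]{Elk} then gives the following property for $O=k[[\pi]]$.
\begin{quote}
(N)\quad Let $0\neq\tau\in\pi O$ and $l\geq3$. If a homomorphism $R\to O/\tau^l$ maps $h$ to a generator of $(\tau)$, then its reduction modulo $\tau^{l-1}$ lifts to a homomorphism $R\to O$.
\end{quote}
Apply Lemma~\ref{ip} to the given cokernel. In it, choose a finitely generated $P$-submodule $C$ which generates it, contains $i(1)$, and satisfies $p(C)\subseteq R$. Put
$$
Q=R/(h^3),\qquad Q^e=Q\otimes Q,\qquad B=C/i(hR),\qquad B_a=h^{3-a}Q\quad(a=1,2,3).
$$
Then $B$ is a $Q^e$-module, and there are homomorphisms
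\begin{equation}\label{chain}
B_1\to B\to B_2\subset B_3=Q .
\end{equation}
The first sends $h^2$ to $i(1)$, the second is induced by $hp$, and their composition is the inclusion.

Let $O$ be a commutative $k$-algebra. A complex $L=[L^{-1}\xrightarrow{\alpha}L^0]$ of $Q\otimes O$-modules is \emph{admissible} if $L^0=Q\otimes O$, the module $L^{-1}$ is projective over $O$, and $\Ker h^a=\im h^{3-a}$ on $L^{-1}$ for $a=1,2$. An \emph{$a$-lifting} of $L$ is an extension of complexes of $R\otimes O$-modules
$$
0\to L/h^aL\to\wt L\to L\to0
$$
in which $h^3$ acts as the composition $\wt L\to L\to L/h^aL\to\wt L$. For a homomorphism $q:R\to O$, let $I_q$ be the kernel of $R\otimes O\to O$. The complex
$$
L_q=[I_q/h^3I_q\to Q\otimes O]
$$
is admissible. Replacing $h^3$ by $h^{3+a}$ gives its \emph{tautological} $a$-lifting.

We need a structure lying between a $1$-lifting and a $2$-lifting. Choose a linear section $\sigma:Q\to R$ with $\sigma(1)=1$. The formula
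$$
\sigma(u)\sigma(v)-\sigma(uv)\equiv h^3\kappa(u,v)\pmod{h^6}
$$
defines a Hochschild $2$-cocycle $\kappa$ with values in $Q$. Let $\BB$ be the bar resolution of $Q$. For a $Q^e$-module $B'$ with a map to $Q$, the free resolution $F(B')=\BB\otimes_QB'\otimes_Q\BB$ of $B'$ has natural maps $F(B')\to B'\otimes_Q\BB\to\BB$. Put $\CE(L)=\Hom_O(L,L)$. Through these maps and $Q\to\CE(L)$, we regard $\kappa$ as a $2$-cocycle of the complex $\Hom_{Q^e}(F(B'),\CE(L))$. Define
$$
\Pi(B',L)=\{m;\ dm=\kappa\}/\text{coboundaries}.
$$
This set is either empty or a torsor under $\Ext^1_{Q^e}(B',\CE(L))$. It is contravariant in $B'$ and functorial for isomorphisms of $L$. A quasi-isomorphism which respects the cocycles induces a bijection between sets of this kind. The next lemma is a form of the usual obstruction theory for square zero extensions.

\begin{lem}\label{liftings}
The set $\Pi(B_a,L)$ is in natural bijection with the set of isomorphism classes of $a$-liftings of $L$. Restriction from $B_{a+1}$ to $B_a$ corresponds to reduction modulo $h^{3+a}$.
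\end{lem}

\begin{proof}
The periodic resolution of $B_a$ shows that $\Ext^{>0}_Q(B_a,\CE(L)^j)=0$ and $\Hom_Q(B_a,\CE(L))=\Hom_O(L,L/h^aL)$. So we may replace $F(B_a)$ by $B_a\otimes_Q\BB$, that is, work with Hochschild cochains with values in $\Hom_O(L,L/h^aL)$. A solution is a triple $(m_0,m_1,m_2)$, where $m_j$ is a $j$-cochain with values in the maps of degree $1-j$.

Since $L^0$ is free, the bimodule of maps of degree $-1$ has no higher Hochschild cohomology. Hence we can make $m_2=0$, and two such solutions are equivalent exactly when they differ by the coboundary of a map $L\to L/h^aL$ of degree zero.

Let $\wt L$ be an $a$-lifting, with differential $\wt\alpha$, and let $\beta:L\to\wt L$ be a graded $O$-linear section. Put $m_1(u)=\sigma(u)\beta-\beta u$ and, up to sign, $m_0=\wt\alpha\beta-\beta\alpha$. These maps determine the action of $R$ and the differential on $L/h^aL\oplus L$. The equation $dm=\kappa$ says precisely that the action is associative and commutes with the differential. Changing $\beta$ changes $m$ by a coboundary of the above form.
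\end{proof}

\begin{lem}\label{ext}
\begin{enumerate}
\item[\rm(1)] For the point $x:R\to k$ we have
$$
\dim\Ext^0_{Q^e}(B,\CE(L_x))-\dim\Ext^{-1}_{Q^e}(B,\CE(L_x))\leq c.
$$
\item[\rm(2)] If $q$ is an arc centred at $x$ with $q(h)\neq0$, then $\Pi(Q,L_q)\to\Pi(B,L_q)$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
For any $q:R\to O$ we have $L_q\simeq Q\otimes^{\mathbf L}_RO\simeq\RHom_R(Q,O)[1]$ in the derived category of $Q\otimes O$. Hence $\CE(L_q)\simeq\RHom_P(Q^e,O)[1]$, where $P$ acts on $O$ through $q\otimes q$. By adjunction,
\begin{equation}\label{adj}
\Ext^j_{Q^e}(B',\CE(L_q))\simeq\Ext^{j+1}_P(B',O),
\end{equation}
naturally in $B'$. At $(x,x)$, the $P$-module $B$ has a presentation with $n$ generators and $n+c$ relations. This gives (1).

For (2), the presentation of $C$ at $(x,x)$ shows that $\Ext^*_P(C,O)$ is computed by a complex of free $O$-modules
$$
O^n\to O^{n+c-1}\to O^{n'}\to\cdots.
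$$
Over $k((\pi))$ we may replace $C$ by $R$. As $R_h$ is smooth of dimension $c$, the first two cohomology modules have ranks $1$ and $c$. So the first differential has rank $n-1$ and the second is zero. Therefore $\Ext^2_P(C,O)$ is torsion free.

On the other hand, $\Ext^2_P(B,O)$ is a torsion module. Thus the connecting map $\Ext^1_P(R,O)\to\Ext^2_P(B,O)$ of the sequence $0\to R\xrightarrow{ih}C\to B\to0$ is surjective. The identity of $R$ and $hp$ map this sequence to $0\to R\xrightarrow{h^3}R\to Q\to0$. So the connecting map factors through $\Ext^2_P(Q,O)\to\Ext^2_P(B,O)$, which is therefore surjective too. Since $\Pi(Q,L_q)$ is not empty, the claim follows from \eqref{adj}.
\end{proof}

We next reduce these data to finite dimension. Choose generators $x_1,\ldots,x_e\in\fm$ of the algebra $R$, a resolution $F$ of $B$ by finitely generated free $Q^e$-modules, and a homotopy equivalence $F\to F(B)$. Let $Q_j\subseteq Q$ be the image of the polynomials of degree at most $jl$. We take $l$ so large that:
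\begin{itemize}
\item the defining equations of $R$, and the cube of a polynomial representing $h$, have degree at most $l$;
\item the matrices of $F_3\to F_2\to F_1\to F_0$ have entries in $Q_1\otimes Q_1$;
\item $\kappa$ maps the basis of $F_2$ into $Q_1$.
\end{itemize}
Let $L$ be admissible, and assume that $1$ generates $\coker\alpha$ over $O$. Put $L_j=[\alpha^{-1}(Q_j\otimes O)\to Q_j\otimes O]$. The differential of $L/L_j$ is an isomorphism of free $O$-modules. So $L_j\to L$ is a homotopy equivalence over $O$, and $L_j$ commutes with base change. Since $Q_1L_j\subseteq L_{j+1}$, the matrices of $F$ define a total complex
$$
\CT(L)=\bigoplus_{j=0}^3\Hom_O(L_{3-j},L_{3+j})^{\rk F_j}[-j]
$$
containing the cocycle $\kappa$. Both $\CT(L)$ and $\Hom_{Q^e}(F_{\leq3},\CE(L))$ map quasi-isomorphically to the analogous complex built from the $\Hom_O(L_{3-j},L)$. Truncating $F$ does not affect degrees $\leq2$. Hence $\CT(L)$ computes $\Pi(B,L)$, and also $\Ext^j_{Q^e}(B,\CE(L))$ for $j\leq1$.

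Let $V_j$, $0\leq j\leq6$, be the degree $-1$ term of $(L_x)_j$. Let $\CT$ be the graded vector space underlying $\CT(L_x)$. Consider the affine space $\CV$ of all data
$$
\alpha_j:V_j\to Q_j,\qquad\mu_j:Q_1\otimes V_j\to V_{j+1},\qquad m\in\CT^1 .
$$
Using $\mu_j$ in place of multiplication, the formulas for $\CT(L)$ define a map $d:\CT^0\to\CT^1$ at each point of $\CV$. The group $G=\prod\GL(V_j)\ltimes\CT^0$ acts by change of bases and by $m\mapsto m+dw$. If we regard each $Q_j$ as a sum of copies of $k$, this is a matrix problem of the kind described after Lemma~\ref{matrix}.

For $q=1_R$, the degree $-1$ term of $(L_q)_j$ is the kernel of the map $(Q_j\otimes R)\oplus R\to R$ given by $(\sigma,-h^3)$. It is free, as $\sigma(1)=1$, and we identify it with $V_j\otimes R$. Choose $m$ representing the image in $\Pi(B,L_q)$ of the tautological $3$-lifting. This defines a morphism $f:S\to\CV$.

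At points where $h\neq0$, the maps $\alpha_j$ are invertible and the complex $\CT$ is acyclic. So $f$ maps all these points into a single orbit $\CO$. Put $\CX=\ov\CO$ and $y=f(x)\in\CX$.

\begin{lem}\label{stab}
The group $G_y$ is connected, and conditions {\rm(1)} and {\rm(2)} of Lemma~\ref{recognize} hold.
\end{lem}

\begin{proof}
Let $(g,w)\in G_y$. We claim that $g=1$. The kernel of $\alpha:\fm/h^3\fm\to Q$ is $kh^3$. Since $g$ commutes with the $\alpha_j$ and $\mu_j$, we have $g=1+\varphi$, where $\varphi:V_6\to kh^3$ kills $(\fm\cap Q_1)V_5$. This subspace is spanned by the monomials of degrees $2,\ldots,6l$. By the choice of $l$, the map $\varphi$ therefore factors through $\fm/\fm^2$. So $g$ extends to an automorphism of $L_x$.

This automorphism fixes the class of $m$, and hence its image in $\Pi(B_1,L_x)$. By Lemma~\ref{liftings}, it lifts to an automorphism $\wt g$ of $[\fm/h^4\fm\to R/h^4]$. On $R/h^4$, the map $\wt g$ is multiplication by some $u\in1+h^3R$. On $\fm/h^4\fm$, the map $\wt g-u$ then takes values in $kh^4$, which vanishes modulo $h^3\fm$. Thus $g=1$.

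It follows that $G_y$ is the vector space of $0$-cocycles of $\CT(L_x)$. At a point of $\CO$, the stabilizer is the space of $0$-cocycles of an acyclic complex, so it has dimension $\dim\CT^{-1}$. The difference of these dimensions is at most $c$, by Lemma~\ref{ext}(1).

Finally, the composition of $\alpha_1$ with evaluation at $x$ vanishes on $\ov{Gy}$. On the family $f$, this composition sends $x_i\otimes1-1\otimes x_i$ to $-x_i$. So the ideal of $f^{-1}(\ov{Gy})$ is $\fm$.
\end{proof}

\begin{lem}\label{arcs}
Condition {\rm(3)} of Lemma~\ref{recognize} holds.
\end{lem}

\begin{proof}
Let $O=k[[\pi]]$, and take an arc $(\alpha,\mu,m)$ as in that condition. Its generic point lies in $\CO$. Therefore $\alpha_j$ embeds $V_j\otimes O$ as a lattice in $Q_j\otimes O$, the map $\mu_j$ is multiplication, and $dm=\kappa$.

The inclusions between the complexes $[V_j\otimes O\to Q_j\otimes O]$ are quasi-isomorphisms modulo $\pi$, and hence over $O$. As $Q_0=k$, all $\alpha_j$ have the same cokernel $O/\rho$, generated by $1$. The resulting map $\chi:Q_6\to O/\rho$ satisfies $\chi(uv)=\chi(u)\chi(v)$ for $u\in Q_1$ and $v\in Q_5$. By the choice of $l$, it extends to a homomorphism $\chi:Q\otimes O\to O/\rho$. The given complexes are the truncations of $L=[\Ker\chi\to Q\otimes O]$.

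Let $\tau\in\pi O$ lift $\chi(h)$, so that $\tau^3\in\rho O$. The element
$$
-\tau^3=(h^2+h\tau+\tau^2)(h-\tau)\in V_2\otimes O
$$
reduces modulo $\pi$ to $h^3\neq0$ in $V_2\subseteq\fm/h^3\fm$. Hence $\tau^3\notin\pi\rho O$, and $\rho O=\tau^3O$. In particular $L$ is admissible, and $m$ defines a class in $\Pi(B,L)$.

Consider any $a$-lifting $\wt L$ of $L$. A lift of $1$ identifies $\wt L^0$ with $R/h^{3+a}\otimes O$. The differential of $\wt L$ is injective. Its cokernel $W$ is a quotient algebra of $R\otimes O$, with $W/h^3W=O/\tau^3$ and $h^3W\simeq O/\tau^a$. We have $\fm W\subseteq\pi W+h^3W\subseteq\pi W+\fm^2W$, so $\fm W\subseteq\pi W$ and $W=O/\tau^{3+a}$. Thus $\wt L$ is determined by a homomorphism $R\to O/\tau^{3+a}$ lifting $\chi$.

By \eqref{chain}, the class of $m$ gives a $1$-lifting, and so a lift of $\chi$ modulo $\tau^4$. By (N), $\chi$ lifts to an arc $q$, and then $L=L_q$. By Lemma~\ref{ext}(2), the class of $m$ comes from a $3$-lifting, that is, from a homomorphism $R\to O/\tau^6$. By (N) again, this homomorphism agrees modulo $\tau^5$ with an arc $q'$. The induced $2$-lifting is then the tautological $2$-lifting of $L=L_{q'}$. Since $B\to Q$ factors through $B_2$, the class of $m$ is the tautological class of $q'$. So our arc is conjugate to $f\circ q'$.
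\end{proof}

Lemmas~\ref{recognize}, \ref{matrix}, \ref{stab} and \ref{arcs} give the main result of the section.

\begin{prop}\label{realize}
If $(S,x)$ has pure dimension $c$ and a determinantal diagonal, then $\Sing(S,x)$ occurs in codimension $c$.
\end{prop}

\section{The class of the diagonal}\label{ktheory}

In this section $\operatorname{char}k=0$, and $(S,x)$ is a pointed surface satisfying (R) and (G). We replace $S$ by the spectrum of its local ring $(R,\fm)$ and use the notation of Section~\ref{determ}. Let $X\to S'$ be the minimal resolution, with exceptional curves $E_1,\ldots,E_r$.

Conditions (R) and (G) are unchanged on passing to an \'etale neighbourhood. So we may assume the following properties, which hold over the henselization. The connected components of $S'$ and of $\ov{\Sigma'}$ are local. For each $i$ there is a prime divisor $\gamma_i\subset X$ which meets the exceptional locus only once, transversally, at a point of $E_i$.

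We only consider elements $h$ which lie in the conductor of $S'\to S$ and vanish on all $\gamma_i$. Put $S_h=\Spec R_h$, and let $\eta$ be the limit of the $S_h$, that is, the scheme of generic points of $S$. For $S$-schemes $V$ and $W$, put
$$
V*W=(V\times W)\times_{S\times S}\Spec P .
$$
Thus $U_h=(S*S_h)\cup(S_h*S)$. Let $U'_h$ and $\wt U_h$ be its inverse images in $S'*S'$ and $X*X$. We write $K$ for nonconnective $K$-theory of perfect complexes. It satisfies Zariski descent \cite[8.1]{TT}.

We need Van den Bergh's tilting bundle \cite[Thms.~A and B]{VdB}. On the component of $X$ containing $E_i$, let $\CM_i$ be the extension of $\CO(\gamma_i)$ by a trivial bundle given by a minimal set of generators of $H^1(\CO(-\gamma_i))$. Then $\CM=\CO_X\oplus\bigoplus\CM_i$ is a tilting bundle. The $\CM_i$ and the structure sheaves of the components of $X$ are pairwise non-isomorphic and have local endomorphism rings. These statements are proved over the completion, and they descend by faithful flatness. In $K_0$ of the component containing $E_i$ we have $[\CM_i]=\rk\CM_i\cdot[\CO]+[\CO_{\gamma_i}]$.

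\begin{lem}\label{cofibre}
Let $W$ be $S_h$ or a regular curve finite over $S$. Then $\pi_1$ of the cofibre of $K(S'*W)\to K(X*W)$ is generated by the images of $K_1(W)$ under the functors $\CO_{\gamma_i}\boxtimes-$.
\end{lem}

\begin{proof}
Let $\Lambda=\End(\CM)$, let $e\in\Lambda$ be the idempotent of $\CO_X$, and put $\ov\Lambda=\Lambda/\Lambda e\Lambda$. This algebra is finite dimensional, with semisimple quotient $k^r$.

By derived invariance of Hochschild homology \cite{Kel} and the Hochschild--Kostant--Rosenberg theorem,
$$
\Lambda/[\Lambda,\Lambda]\simeq H^0(X,\CO_X)\oplus H^1(X,\Omega^1_X),
$$
and $e\Lambda e$ maps onto the first summand. Hence $\ov\Lambda/[\ov\Lambda,\ov\Lambda]\simeq H^1(X,\Omega^1_X)$. For rational surface singularities one has $H^1(X,\Omega^1_X(\log\sum E_i))=0$, by \cite[Thm.~B]{MOP} and the Lefschetz principle. The residue sequence then gives $\dim H^1(X,\Omega^1_X)\leq r$. Thus $\ov\Lambda/[\ov\Lambda,\ov\Lambda]=k^r$.

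For a nilpotent ideal in a $\mathbb Q$-algebra, relative $K_1$ equals relative $HC_0$ \cite{Goo}. Applying this to the split surjection $\ov\Lambda\otimes k[W]\to k[W]^r$, we get
$$
K_1(\ov\Lambda\otimes k[W])=K_1(W)^r .
$$

The tilting equivalence identifies the perfect complexes on $X*W$ with those over the base change of $\Lambda$ to $S'*W$. The perfect complexes on $S'*W$ form the thick subcategory generated by the projective module attached to $e$. So the cofibre in question is the $K$-theory of the derived quotient by $e$. This quotient is a connective dg algebra with $H^0=\ov\Lambda\otimes k[W]$ (see \cite{BCL}, \cite{NR}), and $K_1$ of a connective dg algebra is $K_1$ of its $H^0$. The $i$-th copy of $K_1(W)$ comes from $\CM_i\boxtimes-$, or equivalently from $\CO_{\gamma_i}\boxtimes-$.
\end{proof}

\begin{lem}\label{normalized}
$[\CO_\Delta]=0$ in $K_0(U'_h)$.
\end{lem}

\begin{proof}
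The bundle $\CM\boxtimes\CM$ is tilting on $X*X$, and the products of the indecomposable summands have local endomorphism rings. So $K_0(X*X)$ is generated by the classes of the $V*W$, where each of $V$, $W$ is a component of $X$ or one of the $\gamma_i$. Write the class of the diagonal in these generators. It has rank zero, and its determinant has degree zero on the curves $E_i\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times E_i$. Hence only the classes of the $\gamma_i*\gamma_j$ appear. These subschemes miss $\wt U_h$, so $[\CO_\Delta]=0$ in $K_0(\wt U_h)$.

The map $\wt U_h\to U'_h$ is an isomorphism over $S_h*S_h$. By descent, the cofibre of $K(U'_h)\to K(\wt U_h)$ is the product of the cofibres over $S'*S_h$ and $S_h*S'$. The subscheme $\gamma_i*S_h$ is closed in $\wt U_h$ and misses $S_h*X$, and the symmetric statement holds for $S_h*\gamma_i$. By Lemma~\ref{cofibre}, $K_1(\wt U_h)$ therefore maps onto $\pi_1$ of the cofibre. So $K_0(U'_h)\to K_0(\wt U_h)$ is injective.
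\end{proof}

It remains to descend this vanishing from $S'$ to $S$.

\begin{lem}\label{SKregular}
If $C$ is a regular curve finite over $S$, then $SK_1(\eta*C)=0$.
\end{lem}

\begin{proof}
We may assume that $C$ is connected. Let $D\subset X$ be the zero set of $h$. Consider the localization sequence
$$
K_1(X*C)\to K_1(S_h*C)\to G_0(D*C)\to K_0(X*C)
$$
and the map to it from the localization sequence of $D\subset X$. The map $K_0(X)\to K_0(X*C)$ is injective, since a closed point of $C$ gives a section of $X*C\to X$.

The map $G_0(D)\to G_0(D*C)$ is surjective. Indeed, every integral closed subscheme of $D*C$ lifts birationally to $\ov D*C$, so we may replace $D$ by a component $D_1$ of its normalization. Then either $D_1=\BP^1$ and $D_1*C=\BP^1_C$, or $D_1*C$ is regular, connected and semilocal. In both cases the claim is clear.

It follows that $K_1(S_h*C)$ is generated by the images of $K_1(S_h)$ and $K_1(X*C)$. By Lemma~\ref{cofibre}, the latter group is generated by classes supported on the $\gamma_i*C$, which vanish on $S_h*C$, and by $K_1(S'*C)$, which consists of units because $S'*C$ is semilocal. In the limit over $h$, the group $K_1(S_h)$ also consists of units.
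\end{proof}

Condition (G) enters in the following lemma.

\begin{lem}\label{SKglue}
The map $SK_1(\eta*\Sigma)\to SK_1(\eta*\Sigma')$ is surjective.
\end{lem}

\begin{proof}
We treat one point $\Spec\BK$ of $\eta$ at a time. For $C=\Sigma$ or $\Sigma'$, let $T\subseteq\ov T$ be the rings of $\Spec\BK*C$ and $\Spec\BK*\ov C$. Fix $l$ such that $I=\fm^l\ov T$ is contained in $T$ in both cases.

The relative elementary group $E(\ov T,I^2)$ is generated by commutators of matrices congruent to $1$ modulo $I$, so it lies in $E(T)$. This gives a map $SK_1(\ov T,I^2)\to SK_1(T)$, which is surjective because $T/I^2$ is artinian. By Lemma~\ref{SKregular}, the boundary map $K_2(\ov T/I^2)\to SK_1(\ov T,I^2)$ is surjective too. We obtain a surjection
$$
\partial_C:K_2(\ov T/I^2)\to SK_1(T).
$$
It kills the images of $K_2(\ov T)$ and $K_2(T/I^2)$, and it is compatible with $\Sigma'\to\Sigma$.

Now let $C=\Sigma'$. The ring $\ov T/I^2$ is a product of rings $\BK[z]/(z^m)$, one for each connected component of $\ov C$. For such a ring, Bloch's theorem \cite{Blo} identifies the kernel of the map from its $K_2$ to $K_2(\BK)$ with the relative differentials over $\mathbb Q$ modulo the exact ones, by $\{u,v\}\mapsto\log u\;d\log v$. Modulo exact forms, the relative differentials are spanned by the $az^j\,d\log b$ with $j\geq1$, $a\in\BK$ and $b\in\BK^*$. The groups $K_2(\BK)$ come from $K_2(\ov T)$. Hence $SK_1(T)$ is generated by the elements
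$$
\partial_C\{\exp(a\varphi),b\},\qquad a\in\BK,\quad b\in\BK^*,\quad\varphi\in\fr(\ov{\Sigma'}).
$$
This expression is additive in $\varphi$. It vanishes for $\varphi\in\fr(\Sigma')$, and it comes from $SK_1(\eta*\Sigma)$ for $\varphi\in\fr(\ov\Sigma)$. The claim follows from (G).
\end{proof}

\begin{prop}\label{Kzero}
$[\CO_\Delta]=0$ in $K_0(U_h)$ for a suitable $h$.
\end{prop}

\begin{proof}
Let $Z\subset S$ and $Z'\subset S'$ be the subschemes defined by the conductor. Put $Z_h=(Z*S_h)\sqcup(S_h*Z)\subset U_h$, and define $Z'_h\subset U'_h$ in the same way. Over each of the affine charts $S*S_h$ and $S_h*S$, these four schemes form a Milnor square, and its birelative $K$-groups vanish in degrees $\leq0$ \cite[Ch.~III]{Wei}. Over the intersection of the charts the square is trivial. By descent, we get an exact sequence
$$
K_1(U'_h)\oplus K_1(Z_h)\to K_1(Z'_h)\xrightarrow{\partial}K_0(U_h)\to K_0(U'_h)\oplus K_0(Z_h).
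$$
Since $\Delta$ misses $Z_h$, Lemma~\ref{normalized} gives $[\CO_\Delta]=\partial(\beta)$ for some $\beta$.

The group $SK_1$ of a commutative ring is unaffected by nilpotents and by artinian factors. So we may apply Lemma~\ref{SKglue} to both parts of $Z'_h$. After replacing $h$ by a multiple, the $SK_1$-component of $\beta$ comes from $Z_h$, and we may assume that $\beta$ is a unit. Then $[\CO_\Delta]=\pm([\CL]-[\CO])$, where $\CL$ is the line bundle obtained by patching along $\beta$. The determinant of $\CO_\Delta$ is trivial, because $\Delta$ has codimension two and lies in the regular locus. Hence $\CL$ is trivial.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof1}

A type occurring in codimension two is the type of a slice, which is a surface. If it equals $\Sing(S,x)$ for a pointed surface $(S,x)$, then an \'etale neighbourhood of $x$ is \'etale over the slice. Conditions (R) and (G) follow from Propositions~\ref{necR} and \ref{necG}.

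Conversely, assume (R) and (G). By Proposition~\ref{Kzero} and Lemma~\ref{folding}, an \'etale neighbourhood of $x$ has a determinantal diagonal. Hence $\Sing(S,x)$ occurs in codimension two, by Proposition~\ref{realize}.

For the last assertion we use standard properties of the Du Bois complex $\underline\Omega^0$ (see \cite{KS}). Its zeroth cohomology sheaf is the structure sheaf of the seminormalization. It has no other cohomology for curves and for rational singularities. If $Z$ is the reduced non-normal locus of $S$ and $Z'$ is its reduced inverse image in $S'$, there is a triangle
$$
\underline\Omega^0_S\to\underline\Omega^0_{S'}\oplus\underline\Omega^0_Z\to\underline\Omega^0_{Z'}\to\underline\Omega^0_S[1].
$$
So under (R), the only possible higher cohomology of $\underline\Omega^0_S$ at $x$ is the cokernel of $\CO_{S'}\oplus\CO_{Z^+}\to\CO_{Z'^+}$. This cokernel is $\fr(\ov{\Sigma'})/(\fr(\Sigma')+\fr(\ov\Sigma))$.
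\qed

\begin{proof}[Proof of Corollary~\ref{cones}]
The normalization of the cone is the spectrum of $\bigoplus_{j\geq0}H^0(\ov C,\CO(j))$. It has rational singularities if and only if all components of $\ov C$ are rational. Assume this. Let $Z$ be the singular set of $C$, and let $Z'$ be its reduced inverse image in $\ov C$. Then $\ov\Sigma$ and $\ov{\Sigma'}$ are disjoint unions of lines indexed by $Z$ and $Z'$. So (G) says that
$$
H^0(\ov C,\CO(j))\oplus H^0(Z,\CO(j))\to H^0(Z',\CO(j))
$$
is surjective for all $j\geq1$. By the exact sequence $0\to\CO_{C^+}\to\CO_{\ov C}\oplus\CO_Z\to\CO_{Z'}\to0$, its cokernel is $H^1(C^+,\CO(j))$. Multiplication by a general linear form shows that vanishing for $j=1$ implies vanishing for all $j\geq1$.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{proof2}

(1) Let $f:S\to Y$ be birational, with $Y$ smooth. We may assume that $Y$ is affine. Let $y_1,\ldots,y_c$ be local coordinates at $f(x)$. Near $(x,x)$, the $c$ functions $y_i\otimes1-1\otimes y_i$ define $S\times_YS$. Choose a nonzero function $h$ on $Y$, vanishing at $f(x)$, such that $f$ is an isomorphism over $Y_h$. Then $S\times_YS$ coincides with $\Delta$ on $U_h$. So the diagonal is determinantal, with $n=1$, and Proposition~\ref{realize} applies.

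(2) Suppose that this type occurs. The completed local ring is a rational double point of type $\mathbb E_8$, hence factorial \cite[\S25]{Li1}. So Lemma~\ref{oneforms} applies to an \'etale neighbourhood of the origin.

Give $x$, $y$, $z$ the weights $10$, $6$, $15$. The function field is $k(w,\pi)$, where $w=x^3/z^2$ has weight $0$ and $\pi=xy/z$ has weight $1$. The ring $O=k(w)[\pi]_{(\pi)}$ is the local ring of a prime divisor over the origin. Consider the nonzero form
$$
\alpha=\frac{dy}{x^2}=\frac{dx}{y^4},\qquad
\alpha=\frac{dy}{z}=\frac{dz}{y^4},\qquad
\alpha=\frac{dx}{z}=-\frac{dz}{x^2}
$$
in characteristic $2$, $3$ and $5$, respectively. It is regular away from the origin, and it is homogeneous of weight $-e<0$. Thus $\alpha=\pi^{-e}(a\,dw+b\,d\log\pi)$ with $a,b\in k(w)$. By Lemma~\ref{oneforms}, both $\alpha\wedge d\pi$ and $\alpha\wedge\pi\,dw$ are regular along the divisor. This forces $a=b=0$, a contradiction.
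\qed

\section{Examples}\label{examples}

Let $\operatorname{char}k=0$. Consider the cones over three rational quartics: a smooth quartic in $\BP^3$, a plane quartic with three cusps, and a plane quartic with three nodes. All three have the normalization $\CC_4$. In the first two cases $C^+=\BP^1$, so the cone occurs in codimension two. The first of these cones is not Cohen--Macaulay, and the second is singular in codimension one. In the third case $C^+=C$ and $\CO(1)=\omega_C$, so the cone does not occur. Thus the normalization does not decide whether a type occurs.

Condition (G) holds whenever $\Sigma'$ is seminormal, and whenever $\Sigma'\to\Sigma$ is birational. In particular it holds for the product of a reduced curve with a line, where $S'$ and $\Sigma'$ are smooth. So the type of every reduced curve singularity occurs in codimension two, although by \cite{Z1} no singular curve occurs in codimension one.

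Finally, let $f(x,y)$ be a reduced polynomial vanishing at the origin. The surface $z^2=f(x,y)^2$ consists of two planes glued along the curve $C=V(f)$, so its normalization is smooth. The quotient $\fr(\ov{\Sigma'})/(\fr(\Sigma')+\fr(\ov\Sigma))$ equals $\fr(\ov C)/\fr(C)$. Hence this surface occurs in codimension two if and only if $C$ is smooth or has an ordinary node at the origin.

\end{document}
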